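\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\HNS}{\mathrm{HNS}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A direct proof of the tame hierarchy]{A direct proof of the Glasner--Megrelishvili hierarchy of tame dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Megrelishvili established the strict inclusions
$$
\Tame_{\mathbf 2}\subsetneq\Tame_{\mathbf 1}\subsetneq\Tame
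$$
for compact metrizable dynamical systems. Here $\Tame_{\mathbf 2}$ and $\Tame_{\mathbf 1}$ consist of the systems whose enveloping semigroup is, respectively, hereditarily separable and first countable. We give a short proof which does not use the theory of Rosenthal compacta. A single Cantor scheme replaces both the Bourgain--Fremlin--Talagrand dichotomy and Pol's theorem. We also exhibit a minimal tame subshift which is not tame$_{\mathbf 1}$, answering a question of these authors.
\end{abstract}

\subjclass[2020]{Primary 37B05; Secondary 54H15, 54H05}
\keywords{almost automorphic system, enveloping semigroup, first countability, hereditary separability, tame dynamical system}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note addresses the following problem.

\begin{problem}
Let $E$ be the enveloping semigroup of a compact metrizable system. Can the relations between the countability properties of $E$ be read directly from its definition as a pointwise closure of continuous maps?
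\end{problem}

Something more than the compactness of $E$ has to be used. Under the continuum hypothesis, for instance, the one-point compactification of the Kunen line \cite{JKR} is hereditarily separable without being first countable.

The classes that concern us were introduced in \cite{GM}.

\begin{defin}
A compact metrizable system is \emph{tame$_{\mathbf 1}$} when its enveloping semigroup is first countable, and \emph{tame$_{\mathbf 2}$} when that semigroup is hereditarily separable. We write $\Tame_{\mathbf 1}$ and $\Tame_{\mathbf 2}$ for the two classes.
\end{defin}

We also write $\HNS$ for the class of systems with a metrizable enveloping semigroup. By \cite{GMU} these are exactly the hereditarily nonsensitive systems, a fact that we use only to name the class. The main result of \cite{GM} is the following hierarchy. It combines the inclusions in the introduction of that paper with the examples in its Sections 4, 7 and 8.

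\begin{thm}[Glasner--Megrelishvili]\label{main}
For compact metrizable systems,
$$
\HNS\subsetneq\Tame_{\mathbf 2}\subsetneq\Tame_{\mathbf 1}\subsetneq\Tame .
$$
Minimal almost automorphic cascades show that the first two inclusions are strict. For the second inclusion one can take a product of two disjoint minimal tame$_{\mathbf 2}$ cascades.
\end{thm}

The difficult inclusion is $\Tame_{\mathbf 2}\subset\Tame_{\mathbf 1}$, which \cite{GM} deduces from two substantial results. The dynamical form \cite{GM06} of the Bourgain--Fremlin--Talagrand dichotomy \cite{BFT} shows that $E$ is a Rosenthal compactum. Pol's theorem \cite{Pol} then shows that a hereditarily separable Rosenthal compactum is first countable. The second step also follows from Todor\v{c}evi\'c's finer theorem on non-$G_\delta$ points \cite{T}. That theorem was proved by forcing and absoluteness, and again in \cite{ADK} by means of Krawczyk's trees \cite{Kr} and Milliken's partition theorem. Recent work on the analogous hierarchy for families of functions \cite{DI} also relies on this structure theory.

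We show that none of it is needed. From a point of $E$ without a countable local base we build, directly, a discrete subspace of size continuum. The construction uses only a countable base of $X$, compactness, and the continuity of the acting maps. We never have to know that the system is tame, or that the elements of $E$ are measurable in any sense.

\subsection{Preliminaries}

A \emph{system} $(X,T)$ is a group $T$ acting by homeomorphisms on a compact metric space $(X,\rho)$. A topology on $T$ would play no role. A \emph{cascade} is a system with $T=\Z$. The \emph{enveloping semigroup} $E=E(X)$ is the closure of the set of acting maps in the compact space $X^X$.

A sequence of real functions $f_n$ on $X$ is \emph{independent} if there are $a<b$ such that, for all disjoint finite $I,J\subset\N$, some $x\in X$ satisfies $f_n(x)\le a$ for $n\in I$ and $f_n(x)\ge b$ for $n\in J$. The system is \emph{tame} if no sequence $(f\circ t_n)$, with $f\in C(X)$ and $t_n\in T$, is independent.

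Suppose that $\pi\colon X\to K$ is a factor map onto a minimal rotation, and that the points $x$ with $\pi^{-1}(\pi x)=\{x\}$ are dense in $X$. A nonempty closed invariant subset of $X$ maps onto $K$, so it contains all these points. Hence $X$ is minimal. Such a system is \emph{almost automorphic}. Two minimal systems are \emph{disjoint} if their product is minimal.

\subsection*{Outline and sources}

\begin{enumerate}
\item Section \ref{s:incl} proves the inclusions. The main step is Theorem \ref{dich}, whose statement for tame systems follows from Pol's theorem. Exhausting a countable base and then running a dyadic construction is a classical method; compare \cite{Ro}, \cite{St} and the open graph dichotomy \cite{Fe}. The point here is to apply it to the sets \eqref{D}, for which no regularity is required. We have not seen the preprint \cite{Pol}, and know its result through \cite{GM,ADK}.

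\item Sections \ref{s:rot} and \ref{s:aff} prove strictness. The examples are essentially those of \cite{GM}, and the enveloping semigroup of a Sturmian system is well known \cite[Example 14.10]{GM06}. We verify them directly, without circular orders or asymptotic extensions.

\item Section \ref{s:ball} is not needed for Theorem \ref{main}. It shows that the third inclusion is also strict for minimal almost automorphic cascades. Earlier examples, such as those of \cite{El,GM,Co}, use nonabelian groups, and \cite[Section 6]{GM} asks whether an abelian example exists.
\end{enumerate}

We do not reprove Todor\v{c}evi\'c's trichotomy, which motivates the definitions, or the results of \cite{GM} that place further families of systems in the hierarchy. Section numbers in \cite{GM} refer to its version of July 2021.

\section{Non-$G_\delta$ points and discrete subsets of $E(X)$}\label{s:incl}

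We begin with two standard observations, which go back to \cite{Bo} (see \cite[Section 1]{GM}) and to \cite{Ro}. For $p\in E$ and $C\subset X$ put
$$
E_C(p)=\{q\in E: qc=pc \text{ for all } c\in C\}.
$$

\begin{lem}\label{det}
A point $p\in E$ has a countable local base if and only if $E_C(p)=\{p\}$ for some countable $C\subset X$.
\end{lem}

\begin{proof}
A countable local base can be chosen among the basic open sets of the product topology. Let $C$ be the set of coordinates that it involves. Conversely, if $E_C(p)=\{p\}$, then the closed neighborhoods $\{q:\rho(qc,pc)\le 1/n\}$, for $c\in C$ and $n\ge1$, meet only in $p$. By compactness their finite intersections form a local base.
\end{proof}

\begin{lem}\label{seq}
If every sequence in $T$ has a pointwise convergent subsequence, then $(X,T)$ is tame. In particular, every tame$_{\mathbf 1}$ system is tame.
\end{lem}

\begin{proof}
Suppose that $(f\circ t_n)$ is independent. Independence passes to subsequences, so we may assume that $(t_n)$ converges pointwise. By compactness of $X$, there is a point $x$ with $f(t_nx)\le a$ for all even $n$ and $f(t_nx)\ge b$ for all odd $n$. This is a contradiction. The last assertion holds because a first countable compact space is sequentially compact.
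\end{proof}

\begin{thm}\label{dich}
Let $(X,T)$ be any system. If $E$ is not first countable, then it has a discrete subspace of cardinality $2^{\aleph_0}$. In particular, every tame$_{\mathbf 2}$ system is tame$_{\mathbf 1}$.
\end{thm}

\begin{proof}
Fix $p\in E$ with no countable local base, and a countable base $\mathcal B$ of $X$. For $U,V\in\mathcal B$ and countable $C\subset X$ let
\begin{equation}\label{D}
D_C(U,V)=\{x\in X:\ px\in U,\ \text{and } qx\in V \text{ for some } q\in E_C(p)\}.
\end{equation}
These sets decrease as $C$ increases. For each triple $O,U,V\in\mathcal B$, choose a countable $C$ with $O\cap D_C(U,V)=\emptyset$, if there is one. Let $C_0$ be the union of the chosen sets. Then $C_0$ is countable, and
\begin{equation}\label{stable}
\text{an open set meeting $D_{C_0}(U,V)$ meets $D_C(U,V)$ for every countable $C$.}
\end{equation}
By Lemma \ref{det} there are $q_0\in E_{C_0}(p)$ and $x_0\in X$ with $q_0x_0\ne px_0$. Fix $U,V\in\mathcal B$ with disjoint closures such that $px_0\in U$ and $q_0x_0\in V$. The set $D=D_{C_0}(U,V)$ contains $x_0$, so it is nonempty.

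\medskip\noindent
\textbf{Claim.} \emph{Let $O_1,\dots,O_m$ be open sets meeting $D$, and let $j\le m$. There are $t\in T$ and open sets $O_i'\subset O_i$, all meeting $D$, such that $tO_j'\subset V$ and $tO'_i\subset U$ for $i\ne j$.}

\medskip
Indeed, pick $x_i\in O_i\cap D$ for $i\ne j$, and let $C=C_0\cup\{x_i:i\ne j\}$. By \eqref{stable} there is a point $x_j\in O_j\cap D_C(U,V)$, and this point lies in $D$. So some $q\in E$ satisfies
$$
qx_j\in V,\qquad qx_i=px_i\in U\quad(i\ne j).
$$
These are finitely many open conditions on $q$, so they also hold for some $t\in T$. Put $O_j'=O_j\cap t^{-1}V$ and $O_i'=O_i\cap t^{-1}U$ for $i\neq j$. This proves the Claim.

\medskip
We now choose open sets $O_s$ meeting $D$, and elements $t_s\in T$, indexed by finite binary words. Start with $O_\emptyset=X$. To pass to words of length $n$, first put $O_{s0}=O_{s1}=O_s$ for each $s$ of length $n-1$. Then shrink these $2^n$ sets by applying the Claim $2^n$ times, once for each index. We obtain $O_{s0},O_{s1}\subset O_s$ and, for distinct words $s,s'$ of length $n$,
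$$
t_sO_s\subset V,\qquad t_sO_{s'}\subset U .
$$

For $\xi\in\{0,1\}^\N$ choose a point $x_\xi\in\bigcap_n\overline{O_{\xi|n}}$ and a cluster point $q_\xi\in E$ of the sequence $(t_{\xi|n})_{n\ge1}$. Since the maps $t_s$ are continuous, $t_{\xi|n}x_\xi\in\overline V$ for all $n\ge1$. If $\eta\ne\xi$, then likewise $t_{\eta|n}x_\xi\in\overline U$ for all large $n$. Hence
$$
q_\xi x_\xi\in\overline V,\qquad q_\eta x_\xi\in\overline U\quad(\eta\ne\xi).
$$
Thus the open set $\{q\in E:qx_\xi\notin\overline U\}$ contains $q_\eta$ exactly when $\eta=\xi$. The $q_\xi$ therefore form a discrete subspace of cardinality $2^{\aleph_0}$. Such a subspace is not separable.
\end{proof}

\begin{remark}
The same proof applies to the pointwise closure of any family of continuous maps from a Polish space to a compact metric space. To obtain the points $x_\xi$, shrink the sets of level $n$ further, to diameter at most $2^{-n}$ in a complete metric. Every separable Rosenthal compactum is such a closure, since a countable dense set of Borel functions becomes continuous in a finer Polish topology \cite[Section 13]{Ke}. So the argument also gives the first countability assertion of Pol's theorem in general.
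\end{remark}

\section{Almost automorphic cascades in $\Tame_{\mathbf 2}$ and in $\Tame_{\mathbf 1}$}\label{s:rot}

Let $K=\T^d=\R^d/\Z^d$, and write $|y|$ for the distance from $y$ to $0$ in the flat metric. Fix $0<r<1/4$ and $\alpha\in K$ with $\Z\alpha$ dense. Only $d=1$ is needed for Theorem \ref{main}; the case $d=3$ is used in Section \ref{s:ball}.

Call $y\in K$ \emph{generic} if $|y+n\alpha|\ne r$ for all $n\in\Z$. The generic points form an invariant set, which is dense by Baire's theorem. The \emph{code} of a generic point $y$ is the unique $x\in\{0,1\}^\Z$ satisfying, for all $n$,
\begin{equation}\label{code}
x(n)=1\ \text{ if }\ |y+n\alpha|<r,\qquad x(n)=0\ \text{ if }\ |y+n\alpha|>r .
\end{equation}
Let $X_\alpha$ be the closure of the set of codes, with the shift $(\sigma x)(n)=x(n+1)$.

Condition \eqref{code} is closed in the pair $(x,y)$, so every $x\in X_\alpha$ satisfies it for some $y\in K$. This $y$ is unique. Indeed, for $y\ne y'$ the open set $\{z:|y+z|<r<|y'+z|\}$ is nonempty, and so contains some $n\alpha$. We get a map $\pi\colon x\mapsto y$ with closed graph, which is a factor map onto the rotation by $\alpha$. The fiber over a generic point consists of its code alone. Hence $X_\alpha$ is minimal and almost automorphic.

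For $S\subset K$ define $p_S\colon X_\alpha\to\{0,1\}^\Z$ by
$$
(p_Sx)(n)=\one_S(\pi x+n\alpha).
$$
Since $\pi$ is onto, $\one_S\mapsto p_S$ is a topological embedding for the pointwise topologies. Moreover, $p_Sx=p_{S'}x$ exactly when $\pi x+\Z\alpha$ misses $S\mathbin{\triangle}S'$.

Say that a net $(c_i)$ in $K$ \emph{cuts out} $S$ if $|y-c_i|<r$ eventually for each $y\in S$, and $|y-c_i|>r$ eventually for each $y\notin S$.

\begin{lem}\label{cut}
If the net $c_i=-n_i\alpha$ cuts out $S$, then $\sigma^{n_i}\to p_S$. In particular $p_S\in E(X_\alpha)$.
\end{lem}

\begin{proof}
We have $(\sigma^{n_i}x)(n)=x(n+n_i)$ and $\pi x+(n+n_i)\alpha=(\pi x+n\alpha)-c_i$. Now use \eqref{code}.
\end{proof}

For the rest of this section $d=1$. A net converging to $c$ strictly from the left cuts out the arc $S_c^-=[c-r,c+r)$. A net converging to $c$ strictly from the right cuts out $S_c^+=(c-r,c+r]$. Let $p_c^-$ and $p_c^+$ be the corresponding maps.

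\begin{prop}\label{sturm}
For $d=1$ the cascade $X_\alpha$ is tame$_{\mathbf 2}$, and $E(X_\alpha)$ is not metrizable.
\end{prop}

\begin{proof}
Every net in $\Z\alpha$ has a subnet which is constant or converges strictly from one side. Also, $\Z\alpha$ accumulates at every point from both sides. By Lemma \ref{cut},
$$
E(X_\alpha)=\{\sigma^n:n\in\Z\}\cup\{p_c^+:c\in\T\}\cup\{p_c^-:c\in\T\}.
$$
It suffices to show that each of these three sets is hereditarily separable. The first is countable. For the second, note that $c\mapsto p_c^+$ is right continuous, because $y\in S_c^+$ means $c\in[y-r,y+r)$. Given $A\subset\T$, let $A_0$ consist of a countable dense subset of $A$ and the countably many points of $A$ that are isolated in $A$ from the right. Then $\{p^+_c:c\in A_0\}$ is dense in $\{p^+_c:c\in A\}$. The third set is symmetric to the second.

If $E(X_\alpha)$ were metrizable, it would have a countable base involving only a countable set $C\subset X_\alpha$ of coordinates. Distinct elements would then differ somewhere on $C$. But $p_c^+\ne p_c^-$ agree on $C$ whenever $c\pm r\notin\pi(C)+\Z\alpha$.
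\end{proof}

\begin{prop}\label{prod}
Let $1,\alpha,\beta$ be rationally independent. The product cascade $X_\alpha\times X_\beta$ is minimal, almost automorphic and tame$_{\mathbf 1}$, but it is not tame$_{\mathbf 2}$.
\end{prop}

\begin{proof}
The product factors onto the minimal rotation of $\T^2$ by $(\alpha,\beta)$. Pairs of codes are dense, and each is alone in its fiber. So the product is minimal and almost automorphic.

Its enveloping semigroup $E$ is the closure of $\{(\sigma^n,\sigma^n):n\in\Z\}$ in $E(X_\alpha)\times E(X_\beta)$. Both factors are first countable by Proposition \ref{sturm} and Theorem \ref{dich}, hence so is $E$.

Given $c\in\T$, choose $n_k$ so that $-n_k\alpha\to c$ strictly from the left and $-n_k\beta\to c$ strictly from the right. This shows that $(p_c^-,p_c^+)\in E$. These pairs form an uncountable discrete set. Indeed, the conditions $c-r\in S_{c'}^-$ and $c+r\in S_{c'}^+$ define a relatively open set of pairs $(p_{c'}^-,p_{c'}^+)$. They say that $c-c'$ lies in both arcs $[0,2r)$ and $(-2r,0]$, that is, $c'=c$.
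\end{proof}

\section{A tame system which is not tame$_{\mathbf 1}$}\label{s:aff}

The next example is from \cite[Section 7]{GM}. The argument against first countability is due to Ellis \cite{El}.

\begin{prop}\label{aff}
The action of the affine maps $x\mapsto ax+b$, $a>0$, on the circle $X=\R\cup\{\infty\}$ is tame and is not tame$_{\mathbf 1}$.
\end{prop}

\begin{proof}
Let $t_nx=a_nx+b_n$. If $t_nx\to\infty$ for every $x$, then $(t_n)$ converges pointwise. Otherwise, along a subsequence, $t_nx_0$ has a finite limit for some $x_0\in\R$, and $a_n$ converges in $[0,\infty]$. Then $t_nx=t_nx_0+a_n(x-x_0)$ converges in $X$ for every real $x$, while $\infty$ is fixed. By Lemma \ref{seq} the system is tame.

The maps $x\mapsto x+n$ converge to the constant map $p\equiv\infty$. For each $c\in\R$, the maps $x\mapsto n(x-c)$ converge to an element of $E$ which differs from $p$ exactly at $c$. So $E_C(p)\ne\{p\}$ for every countable $C$, and Lemma \ref{det} applies.
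\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A compact metrizable space is hereditarily separable, which gives the first inclusion. The other two are Theorem \ref{dich} and Lemma \ref{seq}. Strictness and the additional assertions follow from Propositions \ref{sturm}, \ref{prod} and \ref{aff}.
\end{proof}

\section{Can a tame cascade fail to be tame$_{\mathbf 1}$?}\label{s:ball}

It can, and the construction of Section \ref{s:rot} already provides an example. Codings by balls were studied in \cite{GM18}, where tameness is proved for a suitably chosen ball. For tameness we use instead the usual count of the subsets cut out by balls; compare \cite{Du}.

\begin{thm}\label{ball}
For $d=3$ the minimal almost automorphic subshift $X_\alpha$ is tame and is not tame$_{\mathbf 1}$.
\end{thm}

\begin{proof}
Suppose that $(f\circ\sigma^{n_i})$ is independent, with constants $a<b$. Choose $m$ so that $|f(x)-f(x')|<b-a$ whenever $x$ and $x'$ agree on $[-m,m]$. Then the points of $X_\alpha$, and hence the codes, have at least $2^N$ different restrictions to
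$$
F=\bigcup_{i=1}^N[n_i-m,n_i+m]\subset\Z .
$$
Represent a generic point by $y\in[0,1)^3$. The restriction of its code to $F$ is determined by the position of $y$ relative to $M\le 8(2m+1)N$ spheres, namely those of radius $r$ centered at the lifts of the points $-n\alpha$, $n\in F$, that lie within distance $r$ of the cube. The inequality $|y-c|^2<r^2$ is affine in $(y,|y|^2)\in\R^4$, and $M$ hyperplanes divide $\R^4$ into at most $\sum_{i\le4}\binom Mi\le(M+1)^4$ regions. So $2^N\le(M+1)^4$, which is false for large $N$. Thus $X_\alpha$ is tame.

For the second assertion we use Euclidean coordinates on a ball about $0$ of radius slightly larger than $r$. Let
$$
P=\{|y|<r\}\cup\{|y|=r,\ y_3>0\},\qquad Q=\{|y|=r,\ y_3=0\}.
$$
Given $e\in Q\cup\{0\}$, use the density of $\Z\alpha$ to choose $c_k\in\Z\alpha$ with
$$
c_k=\frac{(0,0,1)}{k}+\frac{1+k^{-1/2}}{2r^2k^2}\,e+O(k^{-3}).
$$
We determine the set cut out by this sequence. As $c_k\to0$, only the points with $|y|=r$ need attention. For these,
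$$
r^2-|y-c_k|^2=2\langle y,c_k\rangle-|c_k|^2
=\frac{2y_3}{k}+\frac1{k^2}\Bigl((1+k^{-1/2})\frac{\langle y,e\rangle}{r^2}-1\Bigr)+O(k^{-3}).
$$
If $y_3\ne0$, this eventually has the sign of $y_3$. If $y\in Q$ and $y\ne e$, then $\langle y,e\rangle<r^2$ and it is eventually negative. If $y=e$, it equals $k^{-5/2}+O(k^{-3})$ and is eventually positive.

So $(c_k)$ cuts out $P$ when $e=0$, and $P\cup\{e\}$ when $e\in Q$. By Lemma \ref{cut}, $E(X_\alpha)$ contains $p_P$ and all the maps $p_{P\cup\{e\}}$ with $e\in Q$. Given a countable $C\subset X_\alpha$, take $e\in Q$ outside $\pi(C)+\Z\alpha$. Then $p_{P\cup\{e\}}$ agrees with $p_P$ on $C$ and is different from $p_P$. By Lemma \ref{det}, $E(X_\alpha)$ is not first countable.
\end{proof}

Thus minimal almost automorphic cascades witness the strictness of all three inclusions in Theorem \ref{main}.

\begin{remark}
For $d=3$, Theorem \ref{ball} disagrees with the last example in \cite[Section 9]{GM}. There the ball codings of \cite{GM18} are said to be tame$_{\mathbf 1}$, on the basis of a description of the enveloping semigroup by orthonormal frames. A frame records the successive directions along which $c_k$ approaches its limit. It does not record the comparison of $2\langle y,c_k\rangle$ with $|c_k|^2$, which is what produces the sets $P\cup\{e\}$. That example plays no part in Theorem \ref{main}.
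\end{remark}

\begin{thebibliography}{99}

\bibitem{ADK}
S.A. Argyros, P. Dodos and V. Kanellopoulos, \emph{A classification of separable Rosenthal compacta and its applications}, Dissertationes Math. \textbf{449} (2008), 52 pp.

\bibitem{Bo}
J. Bourgain, \emph{Some remarks on compact sets of first Baire class}, Bull. Soc. Math. Belg. \textbf{30} (1978), 3--10.

\bibitem{BFT}
J. Bourgain, D.H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. \textbf{100} (1978), 845--886.

\bibitem{Co}
A. Codenotti, \emph{Some examples of tame dynamical systems answering questions of Glasner and Megrelishvili}, arXiv:2305.00726.

\bibitem{Du}
R.M. Dudley, \emph{Balls in $\R^k$ do not cut all subsets of $k+2$ points}, Adv. Math. \textbf{31} (1979), 306--308.

\bibitem{DI}
E. Due\~nez and J. Iovino, \emph{Classification of bipartite observables II: NIP observables and Todor\v{c}evi\'c's trichotomy}, arXiv:2610.12908.

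\bibitem{El}
R. Ellis, \emph{The enveloping semigroup of projective flows}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 635--660.

\bibitem{Fe}
Q. Feng, \emph{Homogeneity for open partitions of pairs of reals}, Trans. Amer. Math. Soc. \textbf{339} (1993), 659--684.

\bibitem{GM06}
E. Glasner and M. Megrelishvili, \emph{Hereditarily non-sensitive dynamical systems and linear representations}, Colloq. Math. \textbf{104} (2006), 223--283.

\bibitem{GM18}
E. Glasner and M. Megrelishvili, \emph{More on tame dynamical systems}, in: Lecture Notes in Math. \textbf{2213}, Springer, 2018, 351--392.

\bibitem{GM}
E. Glasner and M. Megrelishvili, \emph{Todor\v{c}evi\'c' trichotomy and a hierarchy in the class of tame dynamical systems}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2011.04376.

\bibitem{GMU}
E. Glasner, M. Megrelishvili and V.V. Uspenskij, \emph{On metrizable enveloping semigroups}, Israel J. Math. \textbf{164} (2008), 317--332.

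\bibitem{JKR}
I. Juh\'asz, K. Kunen and M.E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. \textbf{28} (1976), 998--1005.

\bibitem{Ke}
A.S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. \textbf{156}, Springer, 1995.

\bibitem{Kr}
A. Krawczyk, \emph{On the Rosenthal compacta and analytic sets}, Proc. Amer. Math. Soc. \textbf{115} (1992), 1095--1100.

\bibitem{Pol}
R. Pol, \emph{On weak and pointwise topology in function spaces}, preprint, University of Warsaw, 1984.

\bibitem{Ro}
H.P. Rosenthal, \emph{A characterization of Banach spaces containing $\ell_1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{St}
C. Stegall, \emph{The Radon--Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\bibitem{T}
S. Todor\v{c}evi\'c, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. \textbf{12} (1999), 1179--1212.

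\end{thebibliography}

\end{document}
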